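# A Selection Theorem for Risk Aversion and Time-Varying Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the effects of risk aversion and time-varying risk on impulse responses that remain when shocks become small. The setting is a general smooth nonlinear economy with finitely many households, complete or incomplete markets, and bounded shocks. Under regularity conditions, risk matters by selecting two things that perfect foresight leaves undetermined: (1) portfolios and (2) the steady state. We prove local existence and uniqueness of exact equilibrium. When traders bear risk, the first channel is inactive exactly for the variables that do not respond to redistribution. Along a continuum of steady states, equilibrium converges to a diffusion that depends on risk aversion but not on the size of the shocks. In a neoclassical growth model, risk aversion thereby determines how investment responds to productivity in the long run, however small the shocks are.

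## 1. Introduction

Since Tallarini (2000), macroeconomists have often treated attitudes toward risk as unimportant for business cycle dynamics. Chen and Palomino (2026) give this practice a general form. In an affine approximation of a representative agent economy, responses to productivity and similar states do not depend on risk aversion or on the process for volatility. They point to heterogeneous households and to risk-return tradeoffs as natural ways to give risk a larger role. Their theorem covers neither case, and it takes the point of approximation as given.

We prove a theorem that covers both cases and determines the point of approximation. It concerns the exact nonlinear equilibrium conditions. We scale the shocks by $\sigma$, hold preferences fixed, and find every effect of risk on impulse responses that survives as $\sigma\to0$.

We use the term "selection" for these effects. Under perfect foresight all assets are perfect substitutes, so portfolios are undetermined. With several equally patient households the long-run distribution of wealth is also undetermined, so there is a continuum of steady states. Any positive amount of risk settles both questions, and the answers depend on risk attitudes.

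Theorem 1 constructs an exact equilibrium near the steady states. It also shows that every nearby equilibrium, with arbitrary portfolios and possibly with sunspots, has the same first-order form. Its impulse response is the perfect foresight response at the current steady state, plus the response to an explicit transfer among traders. Theorem 2 shows that the current steady state follows a diffusion over horizons of order $1/\sigma^2$.

The intuition is that nothing in the riskless economy pushes against risk in these two directions. A portfolio balances one covariance against another, so $\sigma^2$ cancels. Along the steady states, the precautionary drift and the variance are both of order $\sigma^2$, so $\sigma$ sets only the speed of adjustment.

**Breaking and Restoring Irrelevance.** The theorems give a test for irrelevance. At a given steady state, when traders bear risk, the response of a variable is independent of risk aversion if and only if redistribution does not move that variable under perfect foresight. Heterogeneity alone is therefore not enough to break irrelevance. Aggregates in the neoclassical growth model pass the test for any Epstein-Zin households with a common discount factor.

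Irrelevance can still fail in the long run. In the same growth model, risk aversion decides whose elasticity of intertemporal substitution (EIS) eventually governs aggregates. In a two-household bond economy, the limiting distribution of the consumption share is a Beta distribution whose parameter increases with risk aversion. In both cases risk aversion affects volatilities as well as means.

**Related Literature.** With an isolated steady state and no portfolio choice, local existence and first-order certainty equivalence are classical (Woodford 1986; Jin and Judd 2002; Schmitt-Grohé and Uribe 2004).

Small-risk portfolios go back to Samuelson (1970), and Judd and Guu (2001) justify them in static markets. Devereux and Sutherland (2011) and Tille and van Wincoop (2010) derive them in dynamic models. Bhandari et al. (2023) and Auclert et al. (2024) extend the method to heterogeneous agent models, and the latter study when portfolios change impulse responses. The limiting portfolio formula, and the device of treating portfolio gains as transfers, come from this literature. These dynamic analyses assume an equilibrium that admits an expansion, and accuracy has been assessed numerically (Rabitsch, Stepanchuk and Tsyrennikov 2015). To our knowledge, Theorem 1 is the first general proof that such an equilibrium exists and that every nearby equilibrium admits the expansion.

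A continuum of steady states is usually removed by a friction (Schmitt-Grohé and Uribe 2003) or replaced by one risky steady state (Coeurdacier, Rey and Winant 2011). Devereux and Saito (2006), Anagnostopoulos and Tang (2015) and Bhandari et al. (2017) study how risk anchors wealth or debt in particular models. Anderson (2005), Dindo (2019) and Borovička (2020) study long-run wealth under recursive preferences. Katzenberger (1991) proves diffusion limits along manifolds of rest points for given stochastic differential equations. Theorem 2 is a counterpart for forward-looking systems, in which the law of motion is itself unknown.

Section 2 explains selection in a bond economy, and Section 3 turns to the growth model. Section 4 states the general theorems. Section 5 draws consequences for solution methods, and Section 6 concludes. The longer proofs are in the appendices.

## 2. Selection Intuition and Implications

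Two households have Epstein-Zin utility

$$V_t=\big[(1-\beta)c_t^{1-1/\psi}+\beta W_t^{1-1/\psi}\big]^{\frac1{1-1/\psi}},\qquad W_t=\big(E_tV_{t+1}^{1-\gamma}\big)^{\frac1{1-\gamma}},$$

with the usual limits at $\psi=1$ and $\gamma=1$. The stochastic discount factor is

$$M_{t+1}=\beta\,(c_{t+1}/c_t)^{-1/\psi}\,(V_{t+1}/W_t)^{1/\psi-\gamma}.$$

The households share $\beta\in(0,1)$ and $\psi>0$, and have risk aversions $\gamma_1,\gamma_2>0$.

Their endowments are $\frac12+\sigma x_t$ and $\frac12-\sigma x_t$, where $x_{t+1}=\phi x_t+\epsilon_{t+1}$ and $|\phi|<1$. The process $x_t$ is bounded and $E_t\epsilon_{t+1}=0$. The conditional variance $\Sigma_t$ of $\epsilon_{t+1}$ is stationary, ergodic and bounded away from zero, with mean $\bar\Sigma$.

The only asset is a bond with price $q_t$. Let $c_t$ and $b_t$ be household 1's consumption and bonds, so that household 2 consumes $1-c_t$. Equilibrium requires

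$$c_t+q_tb_t=\tfrac12+\sigma x_t+b_{t-1},\qquad q_t=E_tM^1_{t+1}=E_tM^2_{t+1}.$$

When $\sigma=0$, every consumption share $\omega\in(0,1)$ is a steady state.

### 2.1 Selection in the Bond Economy

To first order, household 1 consumes the fraction $\kappa=(1-\beta)/(1-\beta\phi)$ of an income surprise. Its log consumption responds by $\kappa/\omega$. Given $\omega$, this response does not involve risk aversion.

To second order, the Euler equations give

$$E_t\Delta c^i_{t+1}=\psi c^i_t\log(\beta/q_t)+\frac{p_i\,\sigma^2\kappa^2\Sigma_t}{2c_t^i}+O(\sigma^3),\qquad p_i=\gamma_i(1+\psi).\tag{1}$$

Here $p_i$ is relative prudence (Kimball and Weil 2009). The precautionary term has the same order as the variance of consumption, so the two jointly determine where $\omega$ goes.

To rule out extreme debts, we allow a tax or subsidy on household 1's bond trades, rebated lump sum. It depends on outstanding debt, which we measure by the corresponding steady state share. We call a family of such taxes *vanishing* if it tends to zero uniformly as $\sigma\to0$ and is eventually zero on each compact subset of $(0,1)$.

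**Proposition 1.** *Let $p_1,p_2\ge1$, and start the economy at a steady state. There are vanishing taxes, and infinite-horizon equilibria for all small $\sigma$, such that the process $s\mapsto c_{\lfloor s/\sigma^2\rfloor}$ converges in law to the solution of*

$$d\omega=\frac{\kappa^2\bar\Sigma}{2}\Big[p_1\frac{1-\omega}{\omega}-p_2\frac{\omega}{1-\omega}\Big]ds+\kappa\sqrt{\bar\Sigma}\,d\mathcal W,\tag{2}$$

*where $\mathcal W$ is a Brownian motion. This diffusion has stationary density proportional to*

$$\omega^{p_1}(1-\omega)^{p_2}e^{(p_2-p_1)\omega}.$$

The tax is used only for existence. The same limit holds for every family of equilibria that is local in the sense of Section 4.4.

### 2.2 Implications

With common prudence $p>1$, the stationary law is $\mathrm{Beta}(p+1,p+1)$. It does not depend on patience, persistence or volatility. Under this law, the mean squared response of log consumption is

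$$E\big[(\kappa/\omega)^2\big]=\kappa^2\Big(4+\frac6{\gamma(1+\psi)-1}\Big).$$

With $\psi=1$, this equals $10\kappa^2$ at $\gamma=1$ and about $4.7\kappa^2$ at $\gamma=5$. A linearization at the symmetric steady state gives $4\kappa^2$ for every $\gamma$.

## 3. Selection in a Growth Model

We now consider aggregate fluctuations. A firm with capital $k_t$ pays the dividend

$$C_t=e^{\sigma x_t}k_{t-1}^\alpha+(1-\delta_k)k_{t-1}-k_t,$$

where $\alpha,\delta_k\in(0,1)$ and $x_t$ is as in Section 2. Households $i=0,\dots,m$ have Epstein-Zin utility with a common $\beta$ and arbitrary $\gamma_i,\psi_i>0$.

They trade the firm's stock, at price $S_t$, and a futures contract paying $r_{t+1}=\sigma x_{t+1}-q_t$, where $q_t$ is now the futures price. The firm discounts with $M^0$. All households' discount factors will agree to first order. Let $s^i_t$ be household $i$'s share of wealth, and define

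$$\iota_i=\Big(1-\frac1{\gamma_i}\Big)\Big(1-\frac1{\gamma_i\psi_i}\Big).$$

**Proposition 2.** *Start the economy at a steady state with positive wealth shares. For every sufficiently small $\sigma>0$:*

*(a) There is exactly one infinite-horizon equilibrium that stays near the steady states, in the sense of Section 4.3.*

*(b) At every date, the responses of $k$, $C$ and $S$ per unit of productivity shock are, at each fixed horizon, within $O(\sigma)$ of those in the linearized representative agent model with EIS $\sum_is^i_t\psi_i$.*

*(c) If one household has the strictly smallest $\iota_i$, its wealth share converges to one almost surely.*

Part (b) extends irrelevance to heterogeneous households, conditional on the wealth distribution. Part (c) shows that it fails unconditionally.

For example, take the two values of the EIS in Chen and Palomino's numerical exercises, $\psi_0=1$ and $\psi_1=0.3$. Let $\gamma_1=10$, so that $\iota_1=0.6$. If $\gamma_0=4$, then $\iota_0=0.5625$, and the economy eventually behaves like one with an EIS of $1$. If $\gamma_0=5$, then $\iota_0=0.64$, and it eventually behaves like one with an EIS of $0.3$.

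The effect does not require differences in risk aversion. With a common $\gamma$, the lowest EIS prevails if $\gamma>1$ and the highest if $\gamma<1$.

## 4. The General Selection Theorem

### 4.1 Model Structure

#### 4.1.1 Exogenous Processes

Information is given by a filtration, which may include sunspots. The exogenous states satisfy

$$x_{t+1}=\Phi x_t+\epsilon_{t+1},\qquad E_t\epsilon_{t+1}=0,\qquad \mathrm{Var}_t\,\epsilon_{t+1}=\Sigma_t\in\mathcal H.$$

The process $x_t$ is uniformly bounded, $\Phi$ has spectral radius at most one, and $\mathcal H$ is compact. Variances and higher moments may otherwise vary in any way. These processes do not depend on $\sigma$.

#### 4.1.2 Equilibrium Conditions

The endogenous variables are $z_t\in\mathbb R^{n_z}$ and a portfolio matrix $a_t\in\mathbb R^{m\times n_r}$. There are $n_r$ excess returns $r_t=Rz_t$, where $R$ is a selection matrix. They are traded by $m+1$ traders, with positive discount factors $M^i_{t+1}=M^i(z_{t+1},z_t)$. An equilibrium is an adapted solution of

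$$E_tf(z_{t+1},z_t,z_{t-1},\sigma x_t,\xi_t,\sigma^2)=0,\tag{3}$$

$$\xi_{t+1}=a_tr_{t+1},\qquad E_t[M^i_{t+1}r_{t+1}]=0\quad(i=1,\dots,m).\tag{4}$$

The vector $\xi_t$ contains portfolio gains, which we call transfers. The $n_z$ equations in (3) describe technology, budgets, policy and frictions. They include trader 0's conditions $E_t[M^0_{t+1}r_{t+1}]=0$. The last argument of $f$ allows frictions of order $\sigma^2$. The functions $f$ and $M^i$ are $C^\infty$ near the steady states.

Trader 0 may be a technology, with $M^0$ its marginal rate of transformation across states, as in Cochrane (2021). This covers risk-return tradeoffs in production. Households that do not trade the excess returns appear only in (3).

Risk aversion enters in the Epstein-Zin way. For household $i$, the difference $v^i_{t+1}-w^i_t=\log(V^i_{t+1}/W^i_t)$ is a smooth function of $(z_{t+1},z_t)$. The parameter $\gamma_i$ appears in the term $(1/\psi_i-\gamma_i)(v^i_{t+1}-w^i_t)$ of $\log M^i$. Its only other appearance is in the following row of (3):

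$$E_t\,\frac{\exp\{(1-\gamma_i)(v^i_{t+1}-w^i_t)\}-1}{1-\gamma_i}=0.\tag{5}$$

### 4.2 The Riskless Economy

Let $\Omega\subset\mathbb R^{n_\omega}$ be open and convex. Let $\bar z:\Omega\to\mathbb R^{n_z}$ be a smooth embedding whose values are steady states, so that $f(\bar z,\bar z,\bar z,0,0,0)=0$. An isolated steady state is the case $n_\omega=0$. Write $F_+,F_0,F_-,F_x,F_\xi$ for the derivatives of $f$ in its first five arguments at $\bar z(\omega)$.

**Assumption 1** (Determinacy). For each $\omega$ and each initial $\hat z_{-1}$, the system $F_+\hat z_{t+1}+F_0\hat z_t+F_-\hat z_{t-1}=0$ has exactly one solution of at most polynomial growth. This solution converges to a vector in the range of $\bar z'(\omega)$.

This is the Blanchard-Kahn condition, with unit roots allowed along the steady states. Write the solution as $\hat z_t=P\hat z_{t-1}$, and define

$$G=F_0+F_+P,\quad U=-G^{-1}F_+,\quad K=-\sum_{j\ge0}U^jG^{-1}F_x\Phi^j,\quad L=-G^{-1}F_\xi.$$

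Lemma 1 shows that these matrices are well defined and smooth in $\omega$. The matrices $K$ and $L$ are the perfect foresight responses to the exogenous state and to a one-time transfer.

None of $P$, $K$ and $L$ depends on risk aversion. Changing $\gamma_i$ only adds multiples of the linearization of (5) to the other linearized rows.

The powers $P^t$ converge to a projection $\Pi=\bar z'\Lambda$, where $\Lambda\bar z'=I$. Each $z$ near the steady states has unique smooth coordinates

$$z=\bar z(\omega)+u,\qquad \Lambda(\omega)u=0.$$

We write $\omega=\pi(z)$, and note that $\pi'=\Lambda$ at a steady state. To first order, $\omega_t=\pi(z_t)$ is the steady state to which the economy would converge if the exogenous states were set to zero.

Let $D$ be the matrix whose $i$th row is the gradient of $\log(M^i/M^0)$ in $z_{t+1}$, at the steady state. Without transfers, the first-order surprise in returns would be $\sigma RK\epsilon$, and the surprise in relative discount factors would be $\sigma DK\epsilon$. Define

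$$B=-(DL)^{-1}DK\,\Sigma\,(RK)^\top\big[RK\,\Sigma\,(RK)^\top\big]^{-1},\qquad T=BRK,\qquad \bar a=B(I+RLB)^{-1}.\tag{6}$$

The transfer $\sigma T\epsilon$ removes the tradable part of the differences in discount factors.

**Assumption 2** (Regular Portfolios). The three inverses in (6) exist for all $\omega\in\Omega$ and $\Sigma\in\mathcal H$.

In words, transfers move relative marginal utilities, and assets are not redundant either before or after trade. If there are no portfolios, the assumption is void and $T=0$.

### 4.3 Selection Theorem

Fix compact convex sets $\Omega_0,\Omega_1\subset\Omega$, with $\Omega_0$ in the interior of $\Omega_1$. The economy starts from $z_{-1}=\bar z(\omega_{-1})$ and $\xi_0=0$, where $\omega_{-1}\in\Omega_0$. Let $\tau_j\le\infty$ be the first date with $\omega_t\notin\Omega_j$.

A *$\delta$-local equilibrium* is an adapted process that satisfies (3) and (4) at all dates $0\le t<\tau_1$, and

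$$|u_t|+|z_t-z_{t-1}|+|\xi_t|\le\delta\qquad(0\le t\le\tau_1).$$

The radius $\delta$ does not shrink with $\sigma$, and portfolios need not be bounded. Nothing is assumed about the economy outside $\Omega_1$, where debt limits may bind. If $\tau_1=\infty$, this is an infinite-horizon equilibrium.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. For every sufficiently small $\delta>0$ there are $\sigma_0,C>0$ such that the following hold for $0<\sigma\le\sigma_0$.*

*(a) A $\delta$-local equilibrium exists.*

*(b) Every $\delta$-local equilibrium satisfies, almost surely at all dates $0\le t<\tau_0$,*

$$|u_t|\le C\sigma,\qquad |a_t-\bar a|\le C\sigma,$$

$$\big|z_{t+1}-\bar z(\omega_t)-Pu_t-\sigma Kx_{t+1}-\sigma LT\epsilon_{t+1}\big|\le C\sigma^2,\tag{7}$$

*where the matrices are evaluated at $(\omega_t,\Sigma_t)$.*

*(c) At most one $\delta$-local equilibrium has $\tau_0=\infty$ almost surely. In particular, if $n_\omega=0$, there is exactly one $\delta$-local equilibrium, and it has an infinite horizon.*

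To obtain impulse responses, apply (7) on a set slightly larger than $\Omega_0$ and iterate it. Over a fixed horizon $\omega$ moves by $O(\sigma)$, and later transfers have mean zero to first order. Hence

$$(E_{t+1}-E_t)z_{t+1+j}=\mathcal I_j(\omega_t,\Sigma_t)\,\sigma\epsilon_{t+1}+O(\sigma^2),$$

$$\mathcal I_j=\underbrace{\sum_{i=0}^jP^{j-i}K\Phi^i}_{\text{Perfect Foresight Term}}+\underbrace{\vphantom{\sum_{i=0}^j}P^jLT}_{\text{Transfer Term}}.\tag{8}$$

Risk affects (8) only through $T$ and $\omega_t$. The next result says exactly when $T$ matters. Let $V_i$ be the gradient of $v^i_{t+1}-w^i_t$ in $z_{t+1}$. We say that trader $i$ *bears risk* if its utility surprise is correlated with some return, that is, if

$$V_i(K+LT)\Sigma(RK)^\top\ne0.$$

**Corollary 1.** *Fix $\omega$, $\Sigma$, a horizon $j$ and a variable $c^\top z$. Suppose traders $1,\dots,m$ are Epstein-Zin households that bear risk. The following are equivalent:*

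1. *$c^\top\mathcal I_j$ has zero derivative in each of $\gamma_1,\dots,\gamma_m$.*
2. *$c^\top P^jL=0$, so the variable does not respond to transfers.*
3. *$c^\top\mathcal I_j$ is independent of all risk aversions and of $\Sigma$.*

*Proof.* By (8), statement 2 implies 3, which implies 1. For the remaining implication, (6) says that $D(K+LBRK)\Sigma(RK)^\top=0$. Also $\partial D/\partial\gamma_i=-\mathbf 1_iV_i$, where $\mathbf 1_i$ is the $i$th unit vector. Differentiating gives

$$\frac{\partial T}{\partial\gamma_i}=(DL)^{-1}\mathbf 1_i\cdot V_i(K+LT)\Sigma(RK)^\top\big[RK\Sigma(RK)^\top\big]^{-1}RK.$$

The row vector after the dot is nonzero, because trader $i$ bears risk and $RK$ has full row rank. So statement 1 gives $c^\top P^jL(DL)^{-1}\mathbf 1_i=0$ for every $i$, which is statement 2. ∎

Time-varying risk enters through the regression in (6). Multiplying $\Sigma_t$ by a scalar leaves $T$ unchanged, and so does any change in $\Sigma_t$ when $RK$ is invertible. With incomplete markets, changes in relative volatilities can change the response to productivity by an amount that does not vanish with $\sigma$.

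### 4.4 Selection of the Steady State

Fix the initial steady state. Call a family of processes, indexed by $\sigma$, *local* if for every $\Omega_1$ and $\delta$ its members are $\delta$-local equilibria for all small $\sigma$. Such families exist: apply Theorem 1(a), letting $\Omega_1$ increase to $\Omega$ and $\delta$ decrease to zero slowly.

Suppose now that $\Phi$ has spectral radius less than one. The permanent effect of a shock on $\omega$, and its variance, are

$$\Gamma=\Lambda\big[K(I-\Phi)^{-1}+LT\big],\qquad A(\omega,\Sigma)=\Gamma\Sigma\Gamma^\top.$$

The drift $\mu(\omega,\Sigma)$ is the mean of the explicit quadratic form (C.1) in the first-order model with $(\omega,\Sigma)$ held fixed. Computing it requires derivatives at the steady states and one Lyapunov equation.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, $\Phi$ has spectral radius less than one, and $\Sigma_t$ is stationary and ergodic with marginal law $\nu$. Let $\bar\mu$ and $\bar A$ be the averages of $\mu$ and $A$ under $\nu$. Suppose the diffusion*

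$$d\omega=\bar\mu(\omega)\,ds+\bar A(\omega)^{1/2}d\mathcal W\tag{9}$$

*does not leave $\Omega$ in finite time. Then, for every local family:*

*(a) The process $s\mapsto\omega_{\lfloor s/\sigma^2\rfloor}$ converges in law to (9) as $\sigma\to0$.*

*(b) Suppose also that $\omega_t$ stays in a fixed compact subset of $\Omega$. Average the law of $(\omega_t,\Sigma_t)$ over dates $t<\bar t$. As $\sigma\to0$ and $\sigma^2\bar t\to\infty$, every weak limit is the product of a stationary law of (9) and $\nu$.*

## 5. Selection and Solution Methods

The theorems have four consequences for computation.

First, $\bar a$ is the zero-order portfolio of Devereux and Sutherland (2011). Theorem 1 justifies their method with any number of traders and assets, and with time-varying risk. The errors are uniform over dates.

Second, a single risky steady state cannot in general summarize the long run. The diffusion (9) does not stay at any point where $\bar A\neq0$. In Proposition 1, its stationary law is spread over the whole interval.

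Third, small frictions added to ensure stationarity can determine the outcome. Adding $\sigma^2f_1(z_t)$ to $f$ changes the drift by $-\Lambda(I-U)^{-1}G^{-1}f_1$, by (C.1). This matrix has full row rank. A friction no larger than the variance of the shocks can therefore produce any smooth drift.

Fourth, many features of risk remain irrelevant. Skewness and kurtosis appear in neither (8) nor (9). Nor does the persistence of volatility, given its current value and its marginal law.

## 6. Conclusion

When shocks are small, risk affects impulse responses by choosing portfolios and by choosing the steady state. The first channel operates through the perfect foresight response to redistribution. The second operates through a diffusion, and it can matter even when redistribution has no first-order effect on aggregates.

The results assume bounded shocks, fixed risk aversion, finitely many households and smoothness at the steady states. With a continuum of steady states, the general existence result runs until the economy leaves a given compact set. Sections 2 and 3 extend it to the infinite horizon in two models. Finally, selection of the steady state takes on the order of $1/\sigma^2$ periods, so it bears on stationary moments and has little effect within one business cycle.

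## Appendix A. Derivations for Sections 2 and 3

Both derivations use one expansion. Suppose a household holds an asset with gross return $\mathcal R$, and all one-period fluctuations are $O(\sigma)$. Equation (5) gives

$$E_t(v_{t+1}-w_t)=\tfrac12(\gamma-1)\mathrm{Var}_t\,v_{t+1}+O(\sigma^3).$$

Expanding $\log E_t[M\mathcal R]=0$ then gives

$$\frac{E_t\Delta\log c_{t+1}}\psi=\log\beta+E_t\log\mathcal R+\tfrac12\mathrm{Var}_t\log(M\mathcal R)+\tfrac12\Big(\frac1\psi-\gamma\Big)(\gamma-1)\mathrm{Var}_t\,v_{t+1}+O(\sigma^3).\tag{A.1}$$

### A.1 Proof of Proposition 1

Take $z=(c,b,q,v^1,v^2,w^1,w^2)$. There are no portfolios. The steady states have $c=\omega$, $q=\beta$ and $\omega=\frac12+(1-\beta)b$.

In the linearized riskless system, the two Euler equations force constant consumption and an unchanged bond price. Polynomial growth then requires $\hat c=(1-\beta)\hat b_{-1}$, so bonds are constant. Utilities are determined by solving forward. Thus Assumption 1 holds, and $\omega_t=\frac12+(1-\beta)b_t$.

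**Existence.** Replace household 1's Euler equation by

$$q_t=\exp\{\sigma\,\mathrm{tax}(\omega_{t-1})\}\,E_tM^1_{t+1}.$$

This fits (3) if we append a constant coordinate to $x_t$. In the linearized Euler equations, the tax makes consumption grow by $\sigma\psi\omega(1-\omega)\,\mathrm{tax}(\omega)$ per period. Theorem 1 gives

$$\omega_{t+1}-\omega_t=\sigma\kappa(1-\phi)x_{t+1}+\sigma\psi\omega_t(1-\omega_t)\,\mathrm{tax}(\omega_t)+O(\sigma^2).$$

Given a compact interval, take a larger interval $\Omega_0$. Choose a smooth tax function that is zero on the given interval, large and positive near the left end of $\Omega_0$, and large and negative near the right end. For small $\sigma$, every step near an end points inward. So $\tau_0=\infty$, and the equilibrium has an infinite horizon. Letting the intervals increase slowly to $(0,1)$ gives vanishing taxes, and a family that is local for the untaxed economy.

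**The limit.** In any local family, Theorem 1 gives, on compact sets,

$$\Delta c_{t+1}=\sigma\kappa\epsilon_{t+1}+O(\sigma^2),\qquad v^i_{t+1}-w^i_t=\Delta\log c^i_{t+1}+O(\sigma^2).$$

Substituting in (A.1), with $\mathcal R=1/q_t$, yields

$$E_t\Delta\log c^i_{t+1}=\psi\log(\beta/q_t)+\frac{(p_i-1)\sigma^2\kappa^2\Sigma_t}{2(c^i_t)^2}+O(\sigma^3).$$

Converting from logs to levels gives (1). The two changes in consumption sum to zero, so

$$\psi\log(\beta/q_t)=-\tfrac12\sigma^2\kappa^2\Sigma_t\Big(\frac{p_1}{c_t}+\frac{p_2}{1-c_t}\Big)+O(\sigma^3).$$

The conditional mean and variance of $\Delta c_{t+1}$ are therefore $\sigma^2$ times those in (2), with $\Sigma_t$ in place of $\bar\Sigma$, up to $O(\sigma^3)$.

The speed density of (2) is the density in the proposition, and the scale density is its reciprocal. The latter is not integrable at either end when $p_i\ge1$. So the diffusion never reaches an end and has the stated stationary law. Lemma 4, applied with $\tilde\omega_t=c_t$, gives the convergence. ∎

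### A.2 Proof of Proposition 2

**Equilibrium conditions.** We write the model per unit of wealth. Let $\eta^i_t$ be household $i$'s consumption-wealth ratio. Its share of savings is

$$o^i_t=\frac{s^i_t(1-\eta^i_t)}{\sum_js^j_t(1-\eta^j_t)},\qquad s^0_t=1-\sum_{i\ge1}s^i_t.$$

Let $a^i_t$ be its futures position per unit of savings, less that of household 0, and set $\xi^0_t=0$. With $\mathcal R_t=(C_t+S_t)/S_{t-1}$, budgets and market clearing become

$$\mathcal R^i_t=\mathcal R_t+\xi^i_t-\sum_jo^j_{t-1}\xi^j_t,\qquad s^i_t=o^i_{t-1}\frac{\mathcal R^i_t}{\mathcal R_t},\qquad \frac{C_t}{C_t+S_t}=\sum_is^i_t\eta^i_t.\tag{A.2}$$

Consumption growth is $c^i_{t+1}/c^i_t=(1-\eta^i_t)\mathcal R^i_{t+1}\eta^i_{t+1}/\eta^i_t$. We use $V^i/c^i$ and $W^i/c^i$ as the utility variables. The remaining equations are the resource constraint, the definition of $r_t$, the utility recursions, and the Euler equations for the stock, the futures contract and capital.

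The steady states have $\eta^i=1-\beta$, $\mathcal R=1/\beta$ and arbitrary shares $s^i=\omega_i$. All equations extend smoothly to shares slightly outside the simplex. Let $\Omega$ be a convex neighborhood of the simplex on which

$$\bar\psi=\sum_i\omega_i\psi_i>0,\qquad 1/\bar\gamma=\sum_i\omega_i/\gamma_i>0.$$

**Assumption 1.** In log deviations, the riskless Euler equations are $\Delta\hat c^i_{t+1}=\psi_i\hat{\mathcal R}_{t+1}$. Equivalently,

$$\hat\eta^i_t=\beta\hat\eta^i_{t+1}+\beta(1-\psi_i)\hat{\mathcal R}_{t+1}.$$

Averaging with weights $\omega_i$ gives $\Delta\hat C_{t+1}=\bar\psi\hat{\mathcal R}_{t+1}$. So aggregates solve the linearized Ramsey model with EIS $\bar\psi$. That model has a unique solution of polynomial growth, which decays geometrically. The ratios $\eta^i$, $V^i/c^i$ and $W^i/c^i$ are then determined by solving forward. Changes in shares are summable, so the shares converge.

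**Assumption 2.** In the linearized system, a transfer changes only the current $\mathcal R^i$ and the shares. Hence $RL=0$, and also $RK=1$. The transfer changes $\log M^i$ by $-\beta\gamma_i(\xi^i-\sum_j\omega_j\xi^j)$.

If $DL\xi=0$, these changes have a common value. Multiplying by $\omega_i/\gamma_i$ and summing shows that this value is zero. Then all $\xi^i$ equal $\xi^0=0$, so $DL$ is invertible.

**Parts (a) and (b).** Let $\Omega_0$ be a compact convex neighborhood of the simplex. By (A.2), shares stay positive in any $\delta$-local equilibrium, and they are within $\delta$ of $\omega_t$. So $\tau_0=\infty$ for small $\delta$, and Theorem 1 gives (a). The transfer term in (8) is zero for aggregates, which gives (b).

**Part (c).** Use tildes for first-order surprises in logs. Let $\tilde\varrho$ be the surprise in $\sum_{j\ge1}\beta^j\hat{\mathcal R}_{t+1+j}$. Linearized utility is a discounted average of log consumption, so $\tilde v^i=\tilde c^i+\psi_i\tilde\varrho$. The surprise in $\log M^i$ is then $\tilde\varrho-\gamma_i\tilde v^i$.

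There is one shock, so (6) gives $D(K+LT)=0$. Hence $\gamma_i\tilde v^i$ is the same for all households. The discounted sum of the linearized resource constraint gives

$$\sum_i\omega_i\tilde v^i=\kappa_1\sigma\epsilon_{t+1},\qquad \kappa_1=\kappa\bar Y/\bar C,$$

where $\bar Y$ and $\bar C$ are steady state output and consumption. Thus $\tilde v^i=(\bar\gamma/\gamma_i)\kappa_1\sigma\epsilon_{t+1}$.

Apply (A.1) to the stock for two households and subtract:

$$E_t\Big[\frac{\Delta\log c^i_{t+1}}{\psi_i}-\frac{\Delta\log c^j_{t+1}}{\psi_j}\Big]=\tfrac12\sigma^2\kappa_1^2\bar\gamma^2\Sigma_t\,(\iota_j-\iota_i)+O(\sigma^3).$$

The error is uniform over dates, because $\Omega_0$ contains the whole closed simplex.

Let $j$ have the smallest index. For small $\sigma$ and $i\ne j$, the right side is bounded above by a negative constant. The increments are bounded, so the strong law for martingales gives

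$$\psi_i^{-1}\log c^i_t-\psi_j^{-1}\log c^j_t\to-\infty\quad\text{almost surely.}$$

Since $c^j_t\le C_t$ is bounded, $c^i_t\to0$. Both $\eta^i_t$ and aggregate wealth are bounded away from zero, so $s^i_t\to0$. ∎

## Appendix B. Proof of Theorem 1

The proof has three steps. Section B.1 rewrites the equilibrium conditions so that portfolios disappear. Section B.2 estimates an arbitrary local equilibrium. Section B.3 constructs one by a contraction in a weighted norm, as in the Lyapunov-Perron method.

Constants $C$, and those implicit in $O(\cdot)$, depend only on the primitives and on $\Omega_0,\Omega_1$. We always take $\sigma\le\delta$.

### B.1 Preliminary Lemmas

Let $Q=P-\Pi$. Then $Q\Pi=\Pi Q=0$ and $\Lambda Q=0$.

**Lemma 1.** *The matrix $G$ is invertible, $U$ and $Q$ have spectral radius less than one, and $P,\Lambda,K,L$ are smooth in $\omega$. Moreover, there are $\theta\in(0,1)$ and $C$ with the following property. Along any sequence in $\Omega_1$ with sufficiently small steps, a product of $j$ consecutive values of $U$, or of $Q$, has norm at most $C\theta^j$.*

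*Proof.* Uniqueness in Assumption 1 makes the solution linear and time invariant. So $P$ exists and solves $F_+P^2+F_0P+F_-=0$. Hence $F_-=-GP$ and

$$F_+\lambda^2+F_0\lambda+F_-=(F_+\lambda+G)(\lambda I-P).$$

Suppose $(F_+\lambda+G)y=0$ with $|\lambda|\le1$. Then $\hat z_t=P\hat z_{t-1}+\lambda^ty$, with $\hat z_{-1}=0$, is a solution of polynomial growth, so $y=0$. Thus $G$ is invertible and $U$ has spectral radius less than one.

Vectors tangent to the steady states are constant solutions, so $P$ fixes them. By Assumption 1, $P^t$ converges to a projection $\Pi$ onto the tangent space. Hence $Q^t\to0$.

The derivative of the quadratic equation in $P$ is $Y\mapsto G(Y-UYP)$, which is invertible. The implicit function theorem gives a smooth local solution, whose associated $U$ still has spectral radius less than one. At each $\omega$, the determinant of the matrix polynomial has exactly $n_z$ roots in the closed unit disc. By the factorization, these are the eigenvalues of the local solution. Its powers therefore grow at most polynomially, and it equals $P$ by uniqueness. Smoothness of the other matrices follows.

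By compactness, there are $\theta<1$ and $j_0$ such that $|U^{j_0}|<\theta^{j_0}$ and $|Q^{j_0}|<\theta^{j_0}$ on $\Omega_1$. By uniform continuity, the same bounds hold for products of $j_0$ nearby values. Splitting a product into such blocks completes the proof. ∎

**Change of variables.** Put $X_t=\sigma x_t$, and evaluate matrices at $\omega_{t-1}$ unless stated otherwise. Define the residual $e_t$ by

$$z_t=\bar z(\omega_{t-1})+\hat z_t,\qquad \hat z_t=Qu_{t-1}+KX_t+L\xi_t+e_t.\tag{B.1}$$

Let $y_t=(u_{t-1},X_t,\xi_t,e_t,\sigma)$, and write $z_{t-1}=\bar z(\omega_{t-1})+(I-\Pi)u_{t-1}$. Then $z_{t-1},z_t,\omega_t,u_t$ and $z_{t+1}$ are smooth functions of

$$(\omega_{t-1};\ y_t,X_{t+1},\xi_{t+1},e_{t+1}).$$

Let $N$ denote any smooth function of these arguments that vanishes, together with its first derivatives, where the arguments after the semicolon are zero. Taylor expansion gives

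$$\begin{aligned}\omega_t&=\omega_{t-1}+\Lambda(KX_t+L\xi_t+e_t)+N,\\ u_t&=Qu_{t-1}+(I-\Pi)(KX_t+L\xi_t+e_t)+N,\end{aligned}\tag{B.2}$$

where $N$ depends only on $(\omega_{t-1},y_t)$. It also gives

$$z_{t+1}-\bar z(\omega_{t-1})=P\hat z_t+KX_{t+1}+L\xi_{t+1}+e_{t+1}+N.\tag{B.3}$$

Substitute these in $f$, and use $F_-=-GP$, $GL+F_\xi=0$ and $GK+F_x=-F_+K\Phi$. For a function $N^f$ of the same type,

$$-G^{-1}f=U(\sigma K\epsilon_{t+1}+L\xi_{t+1}+e_{t+1})-e_t+N^f.\tag{B.4}$$

**Remainders.** Let $\hat E_tY=E_t[M^0_{t+1}Y]/E_tM^0_{t+1}$. A *remainder* $\mathcal N$ is a finite sum of terms $N$, $E_tN$, $\hat E_tN$ and $(\hat E_t-E_t)Y$, where $Y$ is linear in $y_{t+1}$ with coefficients smooth in $\omega_{t-1}$. Since $(\hat E_t-E_t)Y=\mathrm{Cov}_t(M^0,Y)/E_tM^0$, every remainder has two properties:

- **(R1)** $|\mathcal N|\le C(|y_t|^2+|y_{t+1}|^2+E_t|y_{t+1}|^2)$.
- **(R2)** Where $y_t$ and $y_{t+1}$ are $O(\sigma)$, $\mathcal N$ is Lipschitz in its arguments, in the essential supremum norm, with constant $O(\sigma)$.

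**Eliminating portfolios.** Let $d^i_{t+1}$ be $M^i_{t+1}/M^0_{t+1}$ divided by its value at the steady state $\omega_{t-1}$. Define

$$\zeta_{t+1}=(1-\hat E_t)(r_{t+1}-RL\xi_{t+1}),\qquad g_{t+1}=(1-\hat E_t)(d_{t+1}-DL\xi_{t+1}).$$

By (B.3), the linear terms in $\xi_{t+1}$ cancel:

$$\begin{aligned}\zeta_{t+1}&=\sigma RK\epsilon_{t+1}+R(1-E_t)e_{t+1}+\mathcal N,\\ g_{t+1}&=\sigma DK\epsilon_{t+1}+D(1-E_t)e_{t+1}+\mathcal N.\end{aligned}\tag{B.5}$$

Consider the equations

$$e_t=UE_te_{t+1}+\rho_t,\qquad \rho_t=E_tN^f+UL(E_t-\hat E_t)\xi_{t+1},\tag{B.6}$$

$$\xi_{t+1}=B_t\zeta_{t+1},\qquad B_t=-(DL)^{-1}\hat E_t[g\zeta^\top]\,\big(\hat E_t[\zeta\zeta^\top]\big)^{-1}.\tag{B.7}$$

Note that $\rho_t$ is a remainder.

**Lemma 2.** *(a) If (3) and (4) hold at date $t$, then (B.6) holds and $E_t|\xi_{t+1}|^2\le CE_t|g_{t+1}|^2$. If also $\hat E_t[\zeta\zeta^\top]$ is invertible, then (B.7) holds and $a_t=B_t(I+RLB_t)^{-1}$.*

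*(b) If (B.6) and (B.7) hold and $I+RLB_t$ is invertible, then (3) and (4) hold with this $a_t$.*

*Proof.* We drop time subscripts.

(a) Trader 0's conditions give $\hat Er=0$, and hence $\hat E\xi=0$. Taking expectations in (B.4) gives (B.6). The other traders' conditions say that $\hat E[dr^\top]=0$, or

$$\hat E\big[(g+DL\xi)r^\top\big]=0.$$

Since $\xi=ar$, the vector $g+DL\xi$ is orthogonal to $DL\xi$. So $\hat E|DL\xi|^2\le\hat E|g|^2$. The density of $\hat E$ is bounded above and away from zero, which gives the inequality.

Next, $\zeta=(I-RLa)r$. If $\hat E[\zeta\zeta^\top]$ is invertible, so is $I-RLa$, and $\xi=a(I-RLa)^{-1}\zeta$. Orthogonality of $g+DL\xi$ to $\zeta$ identifies this coefficient as $B_t$. Finally, $I+RLB_t=(I-RLa)^{-1}$, which gives the formula for $a$.

(b) By (B.7), $\hat E\xi=0$, so (B.6) is equivalent to (3). In particular $\hat Er=0$. Hence $r=(I+RLB_t)\zeta$ and $\xi=ar$. The definition of $B_t$ makes $g+DL\xi$ orthogonal to $\zeta$, and so to $r$. This is the rest of (4). ∎

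### B.2 Characterization of Local Equilibria

Fix a $\delta$-local equilibrium. For $t\le\tau_1$ we have $|y_t|\le C\delta$ and $|\omega_t-\omega_{t-1}|\le C|y_t|$, so Lemma 1 applies to its path. Let

$$\ell_t=|u_{t-1}|+|\xi_t|+\sigma.$$

**Lemma 3.** *For small $\delta$, we have $|e_t|\le C\ell_t^2$ when $t\le\tau_0$, and $E_t|y_{t+1}|^2\le C\ell_t^2$ when $t<\tau_0$.*

*Proof.* Fix $t$ and work on the event $t\le\tau_0$. For a process $Y$, define

$$\|Y\|^2=\sum_{j\ge t}\theta^{j-t}E_t\big[|Y_j|^2\mathbf 1\{j\le\tau_1\}\big].$$

Then $\|y\|$ is finite.

We first bound the effect of exit. The distance from $\omega_{t-1}\in\Omega_0$ to $\omega_{\tau_1}\notin\Omega_1$ is bounded away from zero. So $1\le C\sum_{j=t}^{\tau_1}|y_j|$ when $\tau_1<\infty$. The Cauchy-Schwarz inequality gives $\theta^{\tau_1-t}\le C\sum_{j=t}^{\tau_1}\theta^{j-t}|y_j|^2$. Hence

$$E_t\theta^{\tau_1-t}\le C\|y\|^2.\tag{B.8}$$

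Set $\rho_{\tau_1}=e_{\tau_1}$, which is $O(\delta)$. Iterating (B.6) and using Lemma 1 gives, for $j\le\tau_1$,

$$|e_j|\le C\sum_{i\ge0}\theta^iE_j\big[|\rho_{j+i}|\mathbf 1\{j+i\le\tau_1\}\big].\tag{B.9}$$

By (R1) and (B.8), $\|\rho\|\le C\delta\|y\|$. A shift of $i$ periods forward multiplies the norm by at most $\theta^{-i/2}$. The Jensen and Minkowski inequalities therefore give

$$\|e\|\le C\sum_{i\ge0}\theta^{i/2}\|\rho\|\le C\delta\|y\|.$$

Lemma 2(a), (B.5) and (R1) give

$$\|\xi\|\le C(\ell_t+\|e\|+\delta\|y\|).$$

Solving the second equation in (B.2) from date $t$ onward, with Lemma 1, gives

$$\|u_{\cdot-1}\|\le C(\ell_t+\|\xi\|+\|e\|+\delta\|y\|).$$

Together these imply $\|y\|\le C\ell_t+C\delta\|y\|$. So $\|y\|\le C\ell_t$ for small $\delta$, which contains the second claim. Finally, (B.9), (R1) and (B.8) give $|e_t|\le C\|y\|^2\le C\ell_t^2$. ∎

Let $\bar\xi$ be one plus an upper bound for $|T(\omega,\Sigma)\epsilon_t|$ over $\Omega_1\times\mathcal H$.

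**Proposition 3.** *For small $\delta$, and then small $\sigma$, every $\delta$-local equilibrium satisfies*

$$|\xi_t|\le\bar\xi\sigma,\qquad u_t=O(\sigma),\qquad e_t=O(\sigma^2)\qquad(t\le\tau_0).$$

*For $t<\tau_0$, it satisfies (B.7) with $B_t=B(\omega_t,\Sigma_t)+O(\sigma)$, and $\xi_{t+1}=\sigma T\epsilon_{t+1}+O(\sigma^2)$.*

*Proof.* We use induction, starting from $\xi_0=0$. Suppose $t\le\tau_0$ and $|\xi_j|\le\bar\xi\sigma$ for $j\le t$. By (B.2) and Lemma 3,

$$u_j=Qu_{j-1}+O(\sigma+\delta|u_{j-1}|)\qquad(j\le t).$$

Lemma 1 gives $\max_{j\le t}|u_j|\le C\sigma+C\delta\max_{j\le t}|u_j|$. So this maximum is $O(\sigma)$, with a constant that does not depend on $t$. Hence $\ell_t=O(\sigma)$ and $e_t=O(\sigma^2)$.

Now let $t<\tau_0$. Lemma 3 gives

$$E_t|y_{t+1}|^2\le C\sigma^2,\qquad |e_{t+1}|\le C(\sigma^2+|\xi_{t+1}|^2).$$

By (B.5),

$$|\zeta_{t+1}-\sigma RK\epsilon_{t+1}|+|g_{t+1}-\sigma DK\epsilon_{t+1}|\le C(\sigma^2+|\xi_{t+1}|^2).\tag{B.10}$$

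Since $|\xi_{t+1}|\le\delta$, the right side has conditional $L^2$ norm $O(\delta\sigma)$. The density of $\hat E_t$ is $1+O(\delta)$. Therefore

$$\sigma^{-2}\hat E_t[\zeta\zeta^\top]=RK\Sigma_t(RK)^\top+O(\delta).$$

By Assumption 2, this matrix has a bounded inverse for small $\delta$. So (B.7) holds with $|B_t|\le C$, and (B.10) gives

$$|\xi_{t+1}|\le C\sigma+C\delta|\xi_{t+1}|.$$

Thus $\xi_{t+1}=O(\sigma)$ almost surely. The right side of (B.10) is then $O(\sigma^2)$, and the density of $\hat E_t$ is $1+O(\sigma)$. It follows that $B_t=B+O(\sigma)$ and $\xi_{t+1}=\sigma T\epsilon_{t+1}+O(\sigma^2)$. Evaluating $B$ and $T$ at $\omega_t$ instead of $\omega_{t-1}$ does not change these orders.

For small $\sigma$ we obtain $|\xi_{t+1}|\le\bar\xi\sigma$, which closes the induction. ∎

### B.3 Proof of Theorem 1

Part (b) follows from Proposition 3, Lemma 2(a) and (B.1), since $Pu_t=Qu_t$. We now prove (a) and (c).

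**The map.** Let $\mathcal B$ be the set of adapted pairs $(e,\xi)$ with

$$\xi_0=0,\qquad |e_t|\le\sigma^{3/2},\qquad |\xi_t|\le\bar\xi\sigma.$$

Given such a pair, generate $z_t$ and $u_t=z_t-\bar z(\pi(z_t))$ recursively by (B.1). In this recursion, take $\omega_t$ to be the point of $\Omega_1$ nearest to $\pi(z_t)$. The quantities $\rho_t,\zeta_{t+1},g_{t+1}$ and $\hat E_t$ are given by the formulas of Section B.1, as functions of $(\omega_{t-1};y_t,X_{t+1},\xi_{t+1},e_{t+1})$.

This is well defined. If $|u_j|\le\sqrt\sigma$ for $j<t$, then (B.2) and Lemma 1 give $|u_t|\le C\sigma\le\sqrt\sigma$. So $y_t=O(\sigma)$ at all dates. Define

$$e^*_t=\sum_{i\ge0}E_t\big[U(\omega_{t-1})\cdots U(\omega_{t+i-2})\,\rho_{t+i}\big],\qquad \xi^*_{t+1}=B_t\zeta_{t+1},\qquad\xi_0^*=0,$$

where the product is empty for $i=0$.

By (R1) and Lemma 1, $e^*_t=O(\sigma^2)$. By (B.5),

$$\zeta/\sigma=RK\epsilon+O(\sqrt\sigma),\qquad g/\sigma=DK\epsilon+O(\sqrt\sigma).$$

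So $B_t=B+O(\sqrt\sigma)$ is well defined, $I+RLB_t$ is invertible, and $\xi^*_{t+1}=\sigma T\epsilon_{t+1}+O(\sigma^{3/2})$. The map $(e,\xi)\mapsto(e^*,\xi^*)$ therefore sends $\mathcal B$ into itself for small $\sigma$.

**Contraction.** Let $\|Y\|_*=\sup_t\theta^{t/2}\operatorname{ess\,sup}|Y_t|$. Take two pairs in $\mathcal B$, write $\mathrm d$ for differences between them, and put $\mathcal D=\|\mathrm de\|_*+\|\mathrm d\xi\|_*$.

The nearest point map is 1-Lipschitz. So (B.2) gives

$$|\mathrm d\omega_t|\le|\mathrm d\omega_{t-1}|+C\mathcal E_t,\qquad |\mathrm du_t-Q\,\mathrm du_{t-1}|\le C\mathcal E_t,$$

where $Q$ is evaluated along the first path and

$$\mathcal E_t=\sigma|\mathrm d\omega_{t-1}|+\sigma|\mathrm du_{t-1}|+|\mathrm de_t|+|\mathrm d\xi_t|.$$

Summation over past dates has norm at most $1/(1-\sqrt\theta)$ under $\|\cdot\|_*$. Together with Lemma 1, this gives

$$\|\mathrm d\omega\|_*+\|\mathrm du\|_*\le C\mathcal D+C\sigma\big(\|\mathrm d\omega\|_*+\|\mathrm du\|_*\big).$$

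The left side is finite, so it is at most $C\mathcal D$ for small $\sigma$. By (R2), $\|\mathrm d\rho\|_*\le C\sigma\mathcal D$.

Next,

$$\mathrm de^*_t=UE_t\,\mathrm de^*_{t+1}+(\mathrm dU)E_te^*_{t+1}+\mathrm d\rho_t,$$

with $U$ taken from the first pair and $e^*$ from the second. Solving forward gives

$$\|\mathrm de^*\|_*\le C\sigma\mathcal D.$$

By (B.5) and (R2), $\|\mathrm d\zeta\|_*+\|\mathrm dg\|_*\le C\|\mathrm de\|_*+C\sigma\mathcal D$. The matrix $B_t$ is a bounded Lipschitz function of $\zeta/\sigma$, $g/\sigma$, $\omega_{t-1}$ and the density of $\hat E_t$. Since $\zeta=O(\sigma)$,

$$\|\mathrm d\xi^*\|_*\le C\|\mathrm de\|_*+C\sigma\mathcal D.$$

In the norm $\|e\|_*+\sqrt\sigma\|\xi\|_*$, the map thus has Lipschitz constant $C\sqrt\sigma$. The set $\mathcal B$ is complete in this norm. For small $\sigma$, there is a unique fixed point.

**Conclusion.** The fixed point satisfies (B.6) and (B.7). Until $\pi(z_t)$ first leaves $\Omega_1$, the nearest point map does nothing, and Lemma 2(b) gives (3) and (4). All deviations are $O(\sigma)$, so this is a $\delta$-local equilibrium. This proves (a).

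By Proposition 3, any $\delta$-local equilibrium with $\tau_0=\infty$ belongs to $\mathcal B$ and satisfies (B.6) and (B.7) at all dates. It is therefore the fixed point, and Lemma 2(a) determines its portfolios. This proves (c). ∎

## Appendix C. Proof of Theorem 2

### C.1 A Convergence Lemma

We use two results from Ethier and Kurtz (1986).

The first is their Theorem 7.4.1. Consider processes with converging initial values, each the sum of a martingale and a drift. Suppose the jumps of the processes, of the drifts and of the predictable quadratic variations tend to zero uniformly. Suppose the drifts and quadratic variations differ from the time integrals of continuous coefficients along the path by errors that vanish in probability, uniformly on bounded time intervals. If the martingale problem for these coefficients is well posed, the processes converge in law to its solution.

The second is Echeverría's theorem, their Theorem 4.9.17. Let $\mathcal L$ be a diffusion operator on $\Omega$ with continuous coefficients. Suppose a probability measure integrates $\mathcal L\varphi$ to zero for all $\varphi\in C_c^\infty(\Omega)$. Then it is the marginal law of a stationary solution of the martingale problem.

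**Lemma 4.** *Consider a local family, with $\Sigma_t$ stationary and ergodic. Let $\mu$ and $A$ be smooth functions for which (9) does not leave $\Omega$ in finite time. Suppose that for each $\Omega_0$ there is an adapted process $\tilde\omega_t=\omega_t+O(\sigma)$, $t\le\tau_0$, such that for $t<\tau_0$,*

$$E_t\Delta\tilde\omega_{t+1}=\sigma^2\mu(\omega_t,\Sigma_t)+O(\sigma^3),\qquad \mathrm{Var}_t\,\Delta\tilde\omega_{t+1}=\sigma^2A(\omega_t,\Sigma_t)+O(\sigma^3).$$

*Then both conclusions of Theorem 2 hold.*

*Proof.* By Theorem 1, the steps of $\omega_t$ and $\tilde\omega_t$ are $O(\sigma)$. Let $h(\omega,\Sigma)$ be smooth, with mean zero under $\nu$ for each $\omega$. By the ergodic theorem and uniform continuity,

$$\varepsilon_n=E\max_{\omega\in\Omega_0}\Big|\frac1n\sum_{t<n}h(\omega,\Sigma_t)\Big|\to0.$$

Divide time into blocks of $n$ dates. Within a block, $\omega_t$ moves by $O(n\sigma)$. By stationarity,

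$$E\max_{j\le\bar t}\Big|\sum_{t<j\wedge\tau_0}h(\omega_t,\Sigma_t)\Big|\le\bar t\,(\varepsilon_n+Cn\sigma)+Cn.$$

Take $n=\lceil\sigma^{-1/2}\rceil$. The right side is then $o(\bar t)$ whenever $\sigma^2\bar t$ is bounded away from zero. So we may replace $\mu$ and $A$ by $\bar\mu$ and $\bar A$ in the accumulated drift and quadratic variation.

For (a), multiply $\bar\mu$ and $\bar A$ by a smooth nonnegative cutoff that has compact support in $\Omega$ and equals one near $\Omega_0$. The resulting covariance is smooth and positive semidefinite, so it has a Lipschitz square root. Its martingale problem is therefore well posed.

After $\tau_0$, continue $\tilde\omega_t$ by an Euler scheme for the cut-off diffusion, with step $\sigma^2$ and independent bounded innovations. The first result above gives convergence to the cut-off diffusion. That diffusion agrees with (9) until it leaves the interior of $\Omega_0$. On a bounded time interval, this exit has arbitrarily small probability when $\Omega_0$ is large. This proves (a).

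For (b), take $\Omega_0$ large enough that $\tau_0=\infty$, and let $\mathcal L$ be the generator of (9). Expand $\varphi(\tilde\omega_{t+1})-\varphi(\tilde\omega_t)$ to second order, take expectations, sum, and apply the block estimate. This gives

$$\frac1{\bar t}\sum_{t<\bar t}E\,\mathcal L\varphi(\omega_t)=O\Big(\frac1{\sigma^2\bar t}\Big)+O(\sigma)+o(1).$$

Echeverría's theorem shows that each limiting law of $\omega$ is stationary. The block estimate for general $h$ gives the product form. ∎

### C.2 The Drift

We construct $\tilde\omega_t$ by adding small correctors, as in the perturbed test function method (Kushner 1984). Apply Proposition 3 on a set slightly larger than $\Omega_0$, so that its estimates extend a few dates beyond $\tau_0$. Matrices are now evaluated at $\omega_t$. Let

$$\bar\Lambda=\Lambda(I-U)^{-1},\qquad H=\Lambda K\Phi(I-\Phi)^{-1}.$$

Let $D^0$ be the gradient of $\log M^0$ in $z_{t+1}$. Let $N^f_2$ be the quadratic Taylor term of $N^f$ in (B.4), with both residuals $e$ set to zero. With $\hat z=Qu+KX+L\xi$, define the quadratic form

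$$\mathcal Q(u,X,\xi,\sigma,X',\xi')=\tfrac12\pi''[\hat z,\hat z]+\big(H'[\Lambda\hat z]\big)X+\bar\Lambda\big(N^f_2-L\xi\,D^0\hat z\big).\tag{C.1}$$

Here $H'[\cdot]$ is the directional derivative in $\omega$, and $X',\xi'$ are next period's values.

The *frozen model* at $(\omega,\Sigma)$ has $\sigma=1$, independent innovations with mean zero and variance $\Sigma$, and

$$X_{t+1}=\Phi X_t+\epsilon_{t+1},\qquad \xi_t=T\epsilon_t,\qquad u_t=Qu_{t-1}+(I-\Pi)(KX_t+L\xi_t).$$

This is a stable linear system. We define $\mu(\omega,\Sigma)$ as the stationary mean of $\mathcal Q(u_{t-1},X_t,\xi_t,1,X_{t+1},\xi_{t+1})$ in this system.

**First corrector.** Return to the exact equilibrium. Since $\hat E_t\xi_{t+1}=0$,

$$E_t\xi_{t+1}=-E_t\big[\xi_{t+1}\,D^0\hat z_{t+1}\big]+O(\sigma^3).\tag{C.2}$$

Hence $\bar e_t=E_t[L\xi_{t+1}+e_{t+1}]$ is $O(\sigma^2)$. Expanding $\pi$ gives

$$E_t\Delta\omega_{t+1}=\sigma\Lambda K\Phi x_t+\Lambda\bar e_t+\tfrac12E_t\pi''[\hat z_{t+1},\hat z_{t+1}]+O(\sigma^3).\tag{C.3}$$

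Equation (B.4) at date $t+1$ gives $E_te_{t+1}=UE_t\bar e_{t+1}+E_tN^f_2+O(\sigma^3)$. Add $LE_t\xi_{t+1}-U\bar e_t$ to both sides and multiply by $\bar\Lambda$:

$$\Lambda\bar e_t=\bar\Lambda U\,E_t\Delta\bar e_{t+1}+\bar\Lambda E_t\big[N^f_2+L\xi_{t+1}\big]+O(\sigma^3).\tag{C.4}$$

Also,

$$E_t\big[\sigma H(\omega_{t+1})x_{t+1}\big]-\sigma H(\omega_t)x_t=-\sigma\Lambda K\Phi x_t+E_t\big[(H'[\Lambda\hat z_{t+1}])X_{t+1}\big]+O(\sigma^3).\tag{C.5}$$

Define

$$\omega^\circ_t=\omega_t+\sigma H(\omega_t)x_t-(\bar\Lambda U)(\omega_t)\,\bar e_t.$$

Equations (C.2) to (C.5) give

$$E_t\Delta\omega^\circ_{t+1}=E_t\,\mathcal Q(u_t,X_{t+1},\xi_{t+1},\sigma,X_{t+2},\xi_{t+2})+O(\sigma^3).$$

**Second corrector.** Let $\chi_t=(u_t/\sigma,x_t)$, which is bounded. By Proposition 3,

$$\chi_{t+1}=J(\omega_t)\chi_t+J_\epsilon(\omega_t,\Sigma_t)\epsilon_{t+1}+O(\sigma),$$

where $J$ and $J_\epsilon$ are the coefficient matrices of the frozen model. The matrix $J$ is block triangular with diagonal blocks $Q$ and $\Phi$, so it is stable.

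Substitute the first-order expressions for $X$ and $\xi$ in $\mathcal Q$. Terms linear in an innovation, and cross terms between innovations at different dates, have conditional mean zero. Thus

$$\sigma^{-2}E_t\mathcal Q=\mathcal Q_1(\omega_t)[\chi_t]+\mathcal Q_2(\omega_t,\Sigma_t)+E_t\mathcal Q_3(\omega_t,\Sigma_{t+1})+O(\sigma).$$

Here $\mathcal Q_1$ is a quadratic form, $\mathcal Q_3$ collects the terms quadratic in $\epsilon_{t+2}$, and $\mathcal Q_2$ collects the rest. Let

$$\mathcal Y[\chi]=\sum_{j\ge0}\mathcal Q_1[J^j\chi],\qquad\text{so that}\qquad \mathcal Y[\chi]-\mathcal Y[J\chi]=\mathcal Q_1[\chi].$$

Define

$$\tilde\omega_t=\omega^\circ_t+\sigma^2\mathcal Y(\omega_t)[\chi_t]-\sigma^2\mathcal Q_3(\omega_t,\Sigma_t).$$

Then

$$\sigma^{-2}E_t\Delta\tilde\omega_{t+1}=(\mathcal Q_2+\mathcal Q_3)(\omega_t,\Sigma_t)+E_t\mathcal Y[J_\epsilon\epsilon_{t+1}]+O(\sigma).$$

The last expectation is the stationary mean of $\mathcal Q_1[\chi]$ in the model frozen at $(\omega_t,\Sigma_t)$. So the right side equals $\mu(\omega_t,\Sigma_t)+O(\sigma)$.

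Finally, the surprise in $\tilde\omega_{t+1}$ is

$$\sigma\big[\Lambda(K+LT)+H\big]\epsilon_{t+1}+O(\sigma^2)=\sigma\Gamma\epsilon_{t+1}+O(\sigma^2).$$

Its conditional variance is $\sigma^2A(\omega_t,\Sigma_t)+O(\sigma^3)$. Lemma 4 completes the proof. ∎
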